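\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\LR}{\mathcal{LR}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Degrees in Sylow restrictions]{Degrees in Sylow restrictions for
symmetric groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For odd primes $p$, Giannelli and Volpato determined which degrees occur among
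the constituents of an irreducible character of a symmetric group restricted to
a Sylow $p$-subgroup. We give a short proof of their theorem that uses only
textbook character theory.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the main theorem of Giannelli and Volpato
\cite{GV}. Fix an odd prime $p$ and a Sylow $p$-subgroup $P_n$ of the symmetric
group $\fS_n$. Write $\cP(n)$ for the set of partitions of $n$, and
$\chi^\lambda$ for the irreducible character labelled by $\lambda\in\cP(n)$.
The problem is to determine, for each $k\geq 0$, the set
$$\Omega_n^k=\{\lambda\in\cP(n)\mid (\chi^\lambda)_{P_n}
\text{ has an irreducible constituent of degree } p^k\}.$$

Giannelli and Navarro \cite[Theorem 3.1]{GN} showed that $\Omega_n^0=\cP(n)$.
The general answer is \cite[Theorems 5.1 and 5.3]{GV}: each non-empty
$\Omega_n^k$ is the set $\cB_n(t)$ of partitions of $n$ with at most $t$ rows
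and at most $t$ columns, for an explicit $t$ depending on $n$ and $k$. The finer
problem of deciding which characters of $P_n$ occur is studied for $p\geq5$ by
Giannelli and Law, in \cite{GL21} for linear characters and in \cite{GL25} for
arbitrary ones.

\medskip

We work with one partition at a time. Let $l(\lambda)$ be the number of parts of
$\lambda$, and put
$$d(\lambda)=n-\max\{\lambda_1,l(\lambda)\},\qquad
F_n(x)=\sum_{i\geq 2}\min\big\{x,\lfloor n/p^i\rfloor\big\}.$$
\textbf{Theorem \ref{thm:main}} states that the degrees of the irreducible
constituents of $(\chi^\lambda)_{P_n}$ are exactly
$$1,\ p,\ p^2,\ \ldots,\ p^{F_n(d(\lambda))}.$$
This is the theorem of \cite{GV} in another form; the original formulation is
recovered in \textbf{Corollary \ref{cor:GV}} and Remark \ref{rem:GV}.

The group $P_n$ acts on a forest with $n$ leaves, and $F_n(x)$ is the largest
number of vertices of height at least $2$ that can lie above $x$ leaves. Cutting
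$k$ vertices off the top of the forest defines a subgroup of index $p^k$ in
$P_n$. Both halves of the theorem are proved by inducing linear characters from
these subgroups, for all $n$ at once.

By comparison, \cite{GV} obtains the shape of $\Omega_n^k$ and then the value of
$t$, first for prime powers and then in general, in four separate inductions.
That argument also relies on the theorem of \cite{GN}, on two results of
\cite{GL21} (a product formula for the sets $\cB_n(t)$ and the existence of
non-trivial linear constituents), and on the Glauberman correspondence for the
normalizer of $P_n$. None of these is assumed here. In particular, the equality
$\Omega_n^0=\cP(n)$ for odd $p$ is proved along the way.

Several ideas below come from earlier work. Trees are used to describe
$\Irr(P_n)$ in \cite{OOR,GL25}. Lemma \ref{lem:three} is a special case of the
product formula of Giannelli and Law (see \cite[Lemma 2.3]{GV}), and we prove it
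directly. The passage from $\fS_{pm}$ to $\fS_m$ in Lemma \ref{lem:linear} is a
variant of the deflation of \cite{EPW}; related plethystic methods are applied
to Sylow $2$-subgroups in \cite{LO}. Finally, the device of changing one factor
of a character so that it induces irreducibly is taken from
\cite[Lemmas 3.3 and 3.7]{GV}. There the change is made by the normalizer of
$P_n$, and here by complex conjugation.

\begin{remark}
The theorem fails for $p=2$ and $n=4$, as noted in \cite[Remark 1.1]{GV}. Our
proof uses that $p\geq3$, that $p$-subgroups of $\fS_n$ consist of even
permutations, and that their non-trivial irreducible characters are not real.
\end{remark}

\section{Notation and Background}

The prime $p$ is always odd, and $[a,b]$ stands for $\{a,a+1,\ldots,b\}$.
Subscripts denote restriction of characters and superscripts denote induction.
We shall use Burnside's theorem that a non-trivial irreducible character
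$\theta$ of a group of odd order satisfies $\overline{\theta}\neq\theta$
\cite[Problem 3.16]{I}.

\subsection{Wreath products}\label{sec:wreath}
Let $G$ be a finite group and $C_p$ the cyclic group of order $p$. If
$\theta_1,\ldots,\theta_p\in\Irr(G)$ are not all equal, then the inertia group
of $\theta_1\times\cdots\times\theta_p$ in $G\wr C_p$ is the base group
$G^{\times p}$. Hence $(\theta_1\times\cdots\times\theta_p)^{G\wr C_p}$ is
irreducible \cite[Theorem 6.11]{I}.

\subsection{Sylow subgroups of $\fS_n$}\label{sec:sylow}
A \emph{segment} is a subset of $[1,n]$ of the form $[ap^i+1,(a+1)p^i]$, with
$a,i\geq0$. There are $\lfloor n/p^i\rfloor$ segments of size $p^i$, and any two
segments are nested or disjoint. A segment of size $p^i>1$ is the union of $p$
segments of size $p^{i-1}$, its \emph{children}. The segments are the vertices
of the forest mentioned above.

To each segment $I$ we attach a group $P_I\leq\mathrm{Sym}(I)$. It is trivial if
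$|I|=1$. Otherwise it is generated by the groups attached to the children of
$I$, together with an element of order $p$ that permutes the children cyclically
by translations. We take $P_n$ to be the direct product of the groups $P_I$ over
the maximal segments $I$; this is the standard Sylow $p$-subgroup of $\fS_n$
\cite[Section 4.1]{JK}. Translation identifies $P_I$ with $P_{|I|}$.

If $q=pm$ is a power of $p$, then $P_q$ is an iterated wreath product of copies
of $C_p$, and so it decomposes in two ways:
$$P_q=P_m\wr C_p\qquad\text{and}\qquad
P_q=C_p\wr P_m\leq C_p\wr\fS_m\leq\fS_q.$$
In the second, the base group $C_p^{\times m}$ is generated by $m$ disjoint
$p$-cycles.

\subsection{The rules of Young and Littlewood--Richardson}
The following facts can be found in \cite[Chapters 1 and 2]{JK}. The characters
$\chi^\lambda$ are integer valued, and conjugating $\lambda$ multiplies
$\chi^\lambda$ by the sign character. Conjugation therefore changes neither
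$d(\lambda)$ nor the restriction of $\chi^\lambda$ to a $p$-subgroup, which will
often let us assume that $\lambda_1=n-d(\lambda)$. The character $\chi^\lambda$
is linear exactly when $d(\lambda)=0$; otherwise its kernel does not contain the
alternating group $\fA_n$. We set $d(\emptyset)=0$. Whenever
$q_1+\cdots+q_y\leq n$, we regard $\fS_{q_1}\times\cdots\times\fS_{q_y}$ as a
subgroup of $\fS_n$ whose factors act on disjoint sets.

Let $\lambda,\nu\in\cP(n)$. By \emph{Young's rule}, the restriction of
$\chi^\lambda$ to $\fS_{\nu_1}\times\fS_{\nu_2}\times\cdots$ contains the
trivial character if and only if $\lambda$ dominates $\nu$. This holds when
$\nu=(\lambda_1,1,\ldots,1)$, and also when $\nu$ consists of $m$ equal parts
and $l(\lambda)\leq m$.

For $\mu\in\cP(n-q)$ and $\nu\in\cP(q)$, let $\LR(\lambda;\mu,\nu)$ be the
multiplicity of $\chi^\mu\times\chi^\nu$ in the restriction of $\chi^\lambda$ to
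$\fS_{n-q}\times\fS_q$. By the \emph{Littlewood--Richardson rule} it is zero
unless $\mu\subseteq\lambda$, and then it counts the semistandard fillings of
$\lambda/\mu$ of content $\nu$ whose reverse reading word is a lattice word.
Suppose that the partition $\mu$ is obtained from $\lambda$ by removing
$q-1\geq1$ nodes from the first row and one node from a lower row. Filling the
former with $1$ and the latter with $2$ shows that
\begin{equation}\label{eq:peel}
\LR(\lambda;\mu,(q-1,1))\neq0.
\end{equation}

\section{Preliminary results}

We first introduce the subgroups from which we shall induce, and interpret
$F_n$ in terms of them.

\begin{definition}
A \emph{cut} is a set $\cU$ of segments, each of size at least $p^2$, such that
every segment containing a member of $\cU$ belongs to $\cU$. The \emph{pieces}
of $\cU$ are the maximal elements among the segments not in $\cU$. They
partition $[1,n]$, and we let $Q_\cU\leq P_n$ be the direct product of the
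groups $P_J$ over all pieces $J$. For $T\subseteq[1,n]$, we write $\cU(T)$ for
the cut formed by the segments of size at least $p^2$ that meet $T$.
\end{definition}

For any segment $I$, the number of segments of size greater than $1$ contained
in $I$ is $\log_p|P_I|$. The segments contained in no piece of $\cU$ are
precisely the members of $\cU$. Hence
\begin{equation}\label{eq:index}
|P_n:Q_\cU|=p^{|\cU|}.
\end{equation}

\begin{lemma}\label{lem:count}
Let $x\in[0,n]$. The maximum of $|\cU(T)|$ over the subsets $T\subseteq[1,n]$ of
size $x$ is $F_n(x)$.
\end{lemma}

\begin{proof}
A set of $x$ points meets at most $\min\{x,\lfloor n/p^i\rfloor\}$ segments of
size $p^i$. To attain this bound for all $i$ at once, choose the points one at a
time, each inside a largest segment missed by the earlier points. As long as
some segment of size $p^i$ is still missed, the new point lies in a missed
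segment of size at least $p^i$, and hence in one of size exactly $p^i$.
\end{proof}

The next lemma turns a lower bound on $d(\lambda)$ into information about
$\chi^\lambda$.

\begin{lemma}\label{lem:three}
Let $\lambda\in\cP(n)$ and $y\in[0,d(\lambda)]$, with $3y\leq n$. Then
$(\chi^{(2,1)})^{\times y}$ is a constituent of the restriction of
$\chi^\lambda$ to $\fS_3^{\times y}$.
\end{lemma}

\begin{proof}
Put $d=d(\lambda)$. We may assume that $y\geq1$ and, since $(2,1)$ is
self-conjugate, that $\lambda_1=n-d$. By induction on $y$, it suffices to find
$\mu\in\cP(n-3)$ such that
$$\LR(\lambda;\mu,(2,1))\neq0\quad\text{and}\quad d(\mu)\geq y-1.$$
The $3$-cycles generate $\fA_n$, so they are not in the kernel of
$\chi^\lambda$. Hence some $\mu$ satisfies the first condition, and
$d(\mu)\geq d-3$ because $\mu\subseteq\lambda$. This settles the cases $y=1$ and
$d\geq y+2$. If $(n,y)=(6,2)$ we take $\mu=(2,1)$: the constituents of
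$(\chi^{(2,1)}\times\chi^{(2,1)})^{\fS_6}$ are labelled by $(4,2)$, $(4,1,1)$,
$(3,3)$, $(3,2,1)$ and their conjugates, that is, by all $\lambda\in\cP(6)$ with
$d(\lambda)\geq2$.

In the remaining cases $2\leq y\leq d\leq y+1$ and $n\geq2y+3$. Remove one node
from the last row of $\lambda$ and two from the first. This leaves
$n-d-2\geq y$ nodes in the first row and $d-1\leq y$ nodes below it, so the
result is a partition $\mu$. The first condition holds by \eqref{eq:peel}. The
second holds because $\mu_1\leq n-y-2$ and $l(\mu)\leq y+1\leq n-y-2$.
\end{proof}

\begin{corollary}\label{cor:cycles}
Let $\lambda\in\cP(n)$ and $y\in[0,d(\lambda)]$, with $py\leq n$. For every
non-trivial $\omega\in\Irr(C_p)$, the character $\omega^{\times y}$ is a
constituent of the restriction of $\chi^\lambda$ to
$C_p^{\times y}\leq\fS_p^{\times y}$.
\end{corollary}

\begin{proof}
As $\fS_3\leq\fS_p$, Lemma \ref{lem:three} shows that $\chi^\lambda$ lies over
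some $\chi_1\times\cdots\times\chi_y\in\Irr(\fS_p^{\times y})$ with every
$\chi_i$ non-linear. The $p$-cycles generate $\fA_p$, so $(\chi_i)_{C_p}$ has a
non-trivial irreducible constituent. Since $\chi_i$ is integer valued, all the
Galois conjugates of this constituent occur too, and $\omega$ is one of them.
\end{proof}

\section{Linear constituents in the prime power case}

For symmetric groups of prime power degree we only need information about
linear constituents. We obtain it from the decomposition $P_q=C_p\wr P_m$, whose
base group is abelian.

\begin{lemma}\label{lem:linear}
Let $q\geq1$ be a power of $p$ and let $\mu\in\cP(q)$.
\begin{itemize}
\item[(i)] The character $(\chi^\mu)_{P_q}$ has a linear constituent.
\item[(ii)] Suppose that $q=pm$ and that $\chi^\mu$ lies over
$\omega^{\times m}$, where $\omega\in\Irr(C_p)$. Then $(\chi^\mu)_{P_q}$ has a
linear constituent extending $\omega^{\times m}$.
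\end{itemize}
\end{lemma}

\begin{proof}
The case $q=1$ is trivial. Let $q=pm$ and assume that (i) holds for $m$.

We begin with (ii). In a module affording $\chi^\mu$, let $W\neq0$ be the space
of vectors on which $C_p^{\times m}$ acts through $\omega^{\times m}$. The
subgroup $\fS_m$ of $C_p\wr\fS_m$ fixes this character, so $W$ is an
$\fS_m$-module. By (i), applied to an irreducible submodule, $W$ contains a
$P_m$-invariant line. As $C_p^{\times m}$ acts on $W$ by scalars, this line is
invariant under $C_p\wr P_m=P_q$, and it affords the required character.

For (i) it now suffices to find one $\omega$ as in (ii). If $d(\mu)\geq m$, then
any non-trivial $\omega$ will do, by Corollary \ref{cor:cycles}. If $d(\mu)<m$,
we may assume that $\mu_1=q-d(\mu)$. Then $l(\mu)\leq m$, so by Young's rule
$\chi^\mu$ lies over the trivial character of $\fS_p^{\times m}$, and the
trivial $\omega$ will do.
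\end{proof}

We also need non-trivial linear constituents, but only on a few small factors of
a Young subgroup.

\begin{proposition}\label{prop:nontrivial}
Let $\lambda\in\cP(n)$ and $y\in[0,d(\lambda)]$. Let $q_1,\ldots,q_y\geq p$ be
powers of $p$ whose sum $s$ is at most $n/p$. Then $\chi^\lambda$ lies over some
$\chi_1\times\cdots\times\chi_y\in\Irr(\fS_{q_1}\times\cdots\times\fS_{q_y})$
such that each $(\chi_i)_{P_{q_i}}$ has a non-trivial linear constituent.
\end{proposition}

\begin{proof}
Put $d=d(\lambda)$, and suppose first that $d\geq s/p$. By Corollary
\ref{cor:cycles}, $\chi^\lambda$ lies over $\omega^{\times s/p}$ with $\omega$
non-trivial. So we can choose $\chi_1\times\cdots\times\chi_y$ under
$\chi^\lambda$ with each $\chi_i$ lying over $\omega^{\times q_i/p}$, and Lemma
\ref{lem:linear}(ii) applies.

Now suppose that $d<s/p$. We may assume that $\lambda_1=n-d$, and then
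$\lambda_1-\lambda_2\geq n-2d\geq s$, because $n\geq3s$. For $i=1,\ldots,y$ in
turn, remove $q_i-1$ nodes from the first row and one node from the current last
row. There are $d\geq y$ nodes below the first row, and the first row never
becomes shorter than $\lambda_2$, so \eqref{eq:peel} applies at every step.
Hence $\chi^\lambda$ lies over the product of the characters
$\chi_i=\chi^{(q_i-1,1)}$.

The character $1+\chi_i$ is afforded by the complex functions on $[1,q_i]$.
Those that are constant on each child of $[1,q_i]$ form a $P_{q_i}$-submodule,
which affords the regular character of the quotient $C_p$ of
$P_{q_i}=P_{q_i/p}\wr C_p$. Thus $(\chi_i)_{P_{q_i}}$ has a non-trivial linear
constituent.
\end{proof}

\section{Arbitrary natural numbers}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $p$ be an odd prime, let $n\geq1$ and let $\lambda\in\cP(n)$. The degrees of
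the irreducible constituents of $(\chi^\lambda)_{P_n}$ are exactly the numbers
$p^k$ with $k\in[0,F_n(d(\lambda))]$.
\end{theorem}

\begin{proof}
Write $P=P_n$ and $d=d(\lambda)$. We may assume that $\lambda_1=n-d$.

\smallskip
\noindent\emph{No other degree occurs.}
Let $\theta$ be an irreducible constituent of $(\chi^\lambda)_P$; its degree is
a power of $p$. By Young's rule, $\chi^\lambda$ is a constituent of the
permutation character of $\fS_n$ on ordered $d$-tuples of distinct points.
Splitting these tuples into $P$-orbits, we see that $\theta$ lies over the
trivial character of the pointwise stabilizer $H\leq P$ of some set $T$ of $d$
points.

Let $Q=Q_{\cU(T)}$, and let $J$ be a piece of $\cU(T)$. If $J$ meets $T$, then
$|J|\leq p$ and $P_J$ is abelian. Otherwise $P_J\leq H$. Therefore the derived
subgroup $Q'$ is contained in $H$, and $\theta$ lies over the trivial character
of $Q'$. It follows that $\theta_Q$ has a linear constituent. Frobenius
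reciprocity, \eqref{eq:index} and Lemma \ref{lem:count} now give
$$\theta(1)\leq|P:Q|=p^{|\cU(T)|}\leq p^{F_n(d)}.$$

\smallskip
\noindent\emph{Each of these degrees occurs.}
Let $k\in[0,F_n(d)]$. By Lemma \ref{lem:count} there is a set $T$ of $d$ points
with $|\cU(T)|\geq k$. The $k$ largest members of $\cU(T)$, with ties broken
arbitrarily, form a cut $\cU$. By \eqref{eq:index} and Frobenius reciprocity, it
suffices to find a linear constituent $\phi$ of $(\chi^\lambda)_{Q_\cU}$ such
that $\phi^P$ is irreducible.

Let $y$ be the number of minimal members of $\cU$. These are disjoint and meet
$T$, so $y\leq d$. Choose one child of each. The chosen children
$J_1,\ldots,J_y$ are pieces of $\cU$, each of size at least $p$, and their total
size is at most $n/p$. Let $J_{y+1},\ldots,J_r$ be the other pieces. Apply
Proposition \ref{prop:nontrivial} to the first $y$ pieces, and then Lemma
\ref{lem:linear}(i) to the others. We obtain a character
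$$\chi_1\times\cdots\times\chi_r\in
\Irr\big(\mathrm{Sym}(J_1)\times\cdots\times\mathrm{Sym}(J_r)\big)$$
under $\chi^\lambda$, and a linear constituent $\phi_i$ of each
$(\chi_i)_{P_{J_i}}$, with $\phi_1,\ldots,\phi_y$ non-trivial. Then
$\phi=\phi_1\times\cdots\times\phi_r$ is a constituent of
$(\chi^\lambda)_{Q_\cU}$. Since each $\chi_i$ is real, all of this remains true
if any of the $\phi_i$ are replaced by their complex conjugates.

When $I$ is a piece or a member of $\cU$, let $\theta_I$ be the character of
$P_I$ induced from the product of those $\phi_i$ for which $J_i\subseteq I$. If
$I$ is a piece, then $\theta_I$ is linear. We treat the members of $\cU$ in
order of increasing size, making each $\theta_I$ irreducible in turn.

Suppose we have reached $I\in\cU$, with children $K_1,\ldots,K_p$. Each child is
a piece or has already been treated, so every $\theta_{K_j}$ is irreducible, and
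$$\theta_I=(\theta_{K_1}\times\cdots\times\theta_{K_p})^{P_I}.$$
Moreover, $\theta_K$ is non-trivial for some child $K$. Indeed, either a child
$K$ lies in $\cU$, and then $\theta_K(1)>1$, or $I$ is minimal in $\cU$, and
then one of $J_1,\ldots,J_y$ is a child of $I$. If the characters
$\theta_{K_j}$, viewed as characters of $P_{|I|/p}$, are all equal, replace
$\phi_i$ by $\overline{\phi_i}$ for every $J_i\subseteq K$. This replaces
$\theta_K$ by $\overline{\theta_K}$, which is a different character by
Burnside's theorem, and leaves the other children unaffected. Each segment
treated earlier is contained in $K$ or disjoint from $K$, so its character is
conjugated or unchanged, and stays irreducible. In either case the
$\theta_{K_j}$ are now not all equal, and $\theta_I$ is irreducible by Section
\ref{sec:wreath}.

At the end of this process $\phi^P$ is irreducible, because it is the direct
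product of the characters $\theta_I$ over the maximal segments $I$.
\end{proof}

It remains to read off the sets $\Omega_n^k$. Put $N=\lfloor n/p^2\rfloor$ and
$\alpha_n=F_n(N)=\sum_{i\geq2}\lfloor n/p^i\rfloor$, and for $x\in[1,N]$ let
$A_x=[F_n(x-1)+1,F_n(x)]$. For every $x\geq1$ we have
\begin{equation}\label{eq:step}
F_n(x)-F_n(x-1)=\big|\{i\geq2\mid x\leq\lfloor n/p^i\rfloor\}\big|,
\end{equation}
which is positive if $x\leq N$ and zero otherwise. So $A_1,\ldots,A_N$ are
consecutive non-empty intervals with union $[1,\alpha_n]$.

\begin{corollary}[{\cite[Theorems 5.1 and 5.3]{GV}}]\label{cor:GV}
Set $T_n^0=n$, and set $T_n^k=n-x$ for $k\in A_x$. Then
$\Omega_n^k=\cB_n(T_n^k)$ for all $k\in[0,\alpha_n]$, and $\Omega_n^k$ is empty
for $k>\alpha_n$. Furthermore, $T_n^k-T_n^{k+1}\in\{0,1\}$ whenever
$0\leq k<\alpha_n$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, $\lambda\in\Omega_n^k$ if and only if
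$k\leq F_n(d(\lambda))$. This always holds for $k=0$, and never for
$k>\alpha_n$. For $k\in A_x$ it is equivalent to $d(\lambda)\geq x$, that is, to
$\lambda\in\cB_n(n-x)$. The last assertion holds because no $A_x$ is empty.
\end{proof}

\begin{remark}\label{rem:GV}
We check that our sets $A_x$ are those of \cite[Notation 5.2]{GV}. There $n$ is
written as $\sum_j p^{n_j}$, with each power of $p$ appearing fewer than $p$
times. The numbers
$$\ell(n_j,z)=n_j+1-\min\{m\mid z\leq p^{m-2}\},\qquad 1\leq z\leq p^{n_j-2},$$
are arranged as $\ell(1)\geq\cdots\geq\ell(N)$, and $A_1,\ldots,A_N$ are defined
as the consecutive intervals of these lengths, starting at $1$. For $i\geq2$ we
have $\ell(n_j,z)\geq i-1$ if and only if $z\leq p^{n_j-i}$. This holds for
exactly $\sum_j\lfloor p^{n_j-i}\rfloor=\lfloor n/p^i\rfloor$ pairs $(j,z)$.
Thus $\ell(x)\geq i-1$ if and only if $x\leq\lfloor n/p^i\rfloor$, and $\ell(x)$
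is the number in \eqref{eq:step}.
\end{remark}

\begin{example}
Let $p=3$ and $n=27$, so that $F_n(x)=\min\{x,3\}+\min\{x,1\}$. Then
$A_1=\{1,2\}$, $A_2=\{3\}$ and $A_3=\{4\}$, in agreement with
\cite[Table 1]{GV}.

Take $\lambda=(24,3)$ and $k=4$. The cut consists of $[1,27]$ and its three
children, and the pieces are the nine segments of size $3$. Three applications
of \eqref{eq:peel} show that $\chi^\lambda$ lies over
$(\chi^{(2,1)}\times\chi^{(3)}\times\chi^{(3)})^{\times3}$, so we may start from
$\phi=(\omega\times1\times1)^{\times3}$, with $\omega\in\Irr(C_3)$ non-trivial.
The three factors $\omega\times1\times1$ induce the same irreducible character
of $P_9$, and $\phi^{P_{27}}$ is reducible. Once the first $\omega$ is replaced
by $\overline{\omega}$, induction gives an irreducible constituent of
$(\chi^\lambda)_{P_{27}}$ of degree $3^4$.
\end{example}

\begin{thebibliography}{GL25}

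\bibitem[EPW]{EPW}
A.~Evseev, R.~Paget and M.~Wildon,
Character deflations and a generalization of the Murnaghan--Nakayama rule,
\emph{J. Group Theory} \textbf{17} (2014), 1035--1070.

\bibitem[GL21]{GL21}
E.~Giannelli and S.~Law,
Sylow branching coefficients for symmetric groups,
\emph{J. London Math. Soc. (2)} \textbf{103} (2021), 697--728.

\bibitem[GL25]{GL25}
E.~Giannelli and S.~Law,
Sylow branching trees for symmetric groups,
\emph{Trans. Amer. Math. Soc.} \textbf{378} (2025), 7733--7776.

\bibitem[GN]{GN}
E.~Giannelli and G.~Navarro,
Restricting irreducible characters to Sylow $p$-subgroups,
\emph{Proc. Amer. Math. Soc.} \textbf{146} (2018), 1963--1976.

\bibitem[GV]{GV}
E.~Giannelli and G.~Volpato,
Non-linear Sylow branching coefficients for symmetric groups,
\emph{Math. Z.} \textbf{303} (2023), doi:10.1007/s00209-022-03181-7.
Numbering as in arXiv:2301.07577.

\bibitem[I]{I}
I.~M.~Isaacs,
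\emph{Character theory of finite groups},
Academic Press, New York, 1976.

\bibitem[JK]{JK}
G.~James and A.~Kerber,
\emph{The representation theory of the symmetric group},
Addison-Wesley, Reading, Mass., 1981.

\bibitem[LO]{LO}
S.~Law and Y.~Okitani,
On plethysms and Sylow branching coefficients,
\emph{Algebr. Comb.} \textbf{6} (2023), 321--357.

\bibitem[OOR]{OOR}
R.~C.~Orellana, M.~E.~Orrison and D.~N.~Rockmore,
Rooted trees and iterated wreath products of cyclic groups,
\emph{Adv. in Appl. Math.} \textbf{33} (2004), 531--547.

\end{thebibliography}

\end{document}
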